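\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of a loop space decomposition]
{A short proof of the loop space decomposition for $(2n-2)$-connected
$(4n-1)$-dimensional Poincar\'e duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Theriault, extending work of Beben and Wu, decomposed the loop space of a
$(2n-2)$-connected $(4n-1)$-dimensional Poincar\'e duality complex $M$ when $n\geq 2$ and
$H^{2n}(M;\Z)$ is finite of odd order. We give a short proof in which the calculation of a loop
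homology algebra is replaced by a comparison of subgroups of $\Z$. The argument is integral and
is the same for all $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A simply-connected finite $CW$-complex is a Poincar\'e duality complex if cap product with a
fundamental class is an isomorphism from its cohomology to its homology. Let $M$ be such a
complex, $(2n-2)$-connected and of dimension $4n-1$, with $H^{2n}(M;\Z)$ finite of odd order.
For $n\geq 3$, Beben and Wu~\cite{BW} split $\Omega M$ into factors determined by that group.
Huang and Theriault~\cite{HT} shortened the proof, included the case $n=2$, and showed that the
splitting comes from a fibration described by Whitehead products. The purpose of this paper is
to give a simpler proof of their theorem.

Both papers reduce the problem to a three-cell complex $V$, and both rest on a calculation of
the algebra $H_{*}(\Omega V;\Fp)$. An earlier method of Selick, described
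in~\cite[Section 3]{HT}, splits $\Omega V$ without that calculation. However, it is $p$-local,
it needs an $H$-structure on $S^{2n-1}$, and it does not identify the map $S^{4n-1}\to V$ that
gives the splitting. Our main point is that only the \emph{degree} of this map matters.

To state the theorem, write $P^{k}(m)=S^{k-1}\cup_{m}e^{k}$, and write $S^{k}\{m\}$ for the
homotopy fibre of the degree $m$ map $\underline{m}$ on $S^{k}$. By duality, the reduced homology
of $M$ consists of a group $G\cong H^{2n}(M;\Z)$ in degree $2n-1$ and $\Z$ in degree $4n-1$.
Using a minimal cell structure~\cite[Proposition 4C.1]{Ha}, we may take
\[M=K\cup_{\alpha}e^{4n-1},\]
where $K$ is a Moore space with $H_{2n-1}(K)=G$. Let $m$ be the exponent of $G$, and write
$m=q_{1}\cdots q_{\ell}$ as a product of powers of distinct primes. Splitting a summand $\Z/m$
off $G$ gives an equivalence
\begin{equation}\label{split}
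K\simeq P^{2n}(m)\vee\Sigma A,
\end{equation}
where $\Sigma A$ is the wedge of the Moore spaces for the other cyclic summands. Let
$f\colon\Sigma A\to M$ be the inclusion and let $\fh\colon M\to V$ be its cofibre, so that
$V=P^{2n}(m)\cup e^{4n-1}$. As in~\cite{HT}, $V$ is to be a Poincar\'e duality complex.
Lemma~\ref{choice} shows that~(\ref{split}) can always be chosen so that this holds, and
Remark~\ref{badchoice} shows that a choice is needed.

\begin{theorem}[{\cite[Theorem 1.1]{HT}}]\label{main}
Let $n\geq 2$, and let $M$ be a $(2n-2)$-connected $(4n-1)$-dimensional Poincar\'e duality complex
with $H^{2n}(M;\Z)$ finite of odd order. The splitting~{\rm(\ref{split})} can be chosen so that
$V$ is a Poincar\'e duality complex. For every such choice, $\Omega\fh$ has a right homotopy
inverse $s$, and the following hold.
\begin{enumerate}
\item[(a)] If $\gamma\colon\Sigma\Omega V\to M$ is the adjoint of $s$ and $[\gamma,f]$ is the
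Whitehead product, then
\[(\Sigma\Omega V\wedge A)\vee\Sigma A\xrightarrow{\ [\gamma,f]+f\ }M\xrightarrow{\ \fh\ }V\]
is a homotopy fibration.
\item[(b)] The looped fibration splits, so
$\Omega M\simeq\Omega V\times\Omega((\Sigma\Omega V\wedge A)\vee\Sigma A)$.
\item[(c)] $\Omega V\simeq\prod_{j=1}^{\ell}S^{2n-1}\{q_{j}\}\times\Omega S^{4n-1}$.
\end{enumerate}
\end{theorem}

The new step is to study the homotopy fibre $F$ of the bottom cell $S^{2n-1}\to V$ in place of
$\Omega V$. Duality forces every nonzero homology group of $F$ to be $\Z$. Any map
$S^{4n-1}\to V$ of degree $m$ then gives an equivalence $S^{2n-1}\times\Omega S^{4n-1}\to F$,
because $\Z$ has only one subgroup of index $m$. The decomposition of $\Omega V$ follows by
taking fibres over $S^{2n-1}$. This replaces the Pontryagin product and Adams--Hilton
calculations of~\cite{HT}, the determination of Hurewicz images, the separate argument for $n=2$,
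and the reduction to prime powers.

The second theorem of~\cite{HT} follows with little extra work. Let $I\colon K\to M$ be the
inclusion.

\begin{theorem}[{\cite[Theorem 1.2]{HT}}]\label{second}
For $M$ as in Theorem~\ref{main}, there is a homotopy cofibration
$P^{4n-1}(m)\xrightarrow{\mathfrak{G}}K\vee S^{4n-1}\xrightarrow{I+H}M$
such that $\Omega(I+H)$ has a right homotopy inverse. If $\Gamma$ is the adjoint of this inverse,
then
\[(P^{4n-1}(m)\wedge\Omega M)\vee P^{4n-1}(m)
\xrightarrow{\ [\mathfrak{G},\Gamma]+\mathfrak{G}\ }K\vee S^{4n-1}\xrightarrow{\ I+H\ }M\]
is a homotopy fibration, and it splits after looping.
\end{theorem}

The reduction to $V$ and the form of the map that decomposes $\Omega V$ are taken
from~\cite{BW,HT}. The results of Section~\ref{sec:prelim} are also known. We prove them so that
the whole argument depends only on standard tools, chiefly the Serre and Eilenberg--Moore spectral
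sequences, the Hilton--Milnor theorem and Mather's cube theorem.

\section{Preliminary results}\label{sec:prelim}

From now on $d=2n-1$, so $d\geq 3$ and $4n-1=2d+1$. Spaces and maps are pointed, cones are
reduced, and homology is integral unless stated otherwise. The path $\sigma$ followed by $\tau$
is written $\sigma\cdot\tau$. In a mapping cone $Y\cup_{f}CB$, the cone line from $f(b)$ to the
basepoint is written $c_{b}$.

The first result is due to Beben and Theriault~\cite{BT}. The proof below is a condensed form,
for this case, of the one by Kishimoto and Minowa~\cite{KM}.

\begin{proposition}\label{fibre}
Let $\Sigma A\xrightarrow{f}Y\xrightarrow{h}Z$ be a homotopy cofibration of $CW$-complexes, with
$A$ connected and $Y$ simply-connected. Let $s$ be a right homotopy inverse of $\Omega h$, with
adjoint $\gamma\colon\Sigma\Omega Z\to Y$. Then
\[W=(\Sigma\Omega Z\wedge A)\vee\Sigma A\xrightarrow{\ [\gamma,f]+f\ }Y\xrightarrow{\ h\ }Z\]
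is a homotopy fibration, and the loop product of $s$ and $\Omega([\gamma,f]+f)$ is a homotopy
equivalence $\Omega Z\times\Omega W\to\Omega Y$.
\end{proposition}

\begin{proof}
Take $Z=Y\cup_{f}C\Sigma A$ and put $L=\Omega Z$. The homotopy fibre $Q$ of $h$ is the space of
paths in $Z$ from $Y$ to the basepoint, mapped to $Y$ by the initial point. It is
simply-connected, since $Y$ is and $(Z,Y)$ is $2$-connected. The path fibration on $Z$ restricts
to $Q$ over $Y$, and the cone lines trivialize it over $C\Sigma A$. Pulling back along a
fibration preserves homotopy pushouts~\cite[Theorem 25]{Ma}, so the homotopy pushout of
\[Q\xleftarrow{\ \theta\ }\Sigma A\times L\xrightarrow{\ \mathrm{pr}\ }L,
\qquad\theta(b,\omega)=c_{b}\cdot\omega,\]
is contractible. By the Mayer--Vietoris sequence, $\theta_{*}$ maps $\ker\mathrm{pr}_{*}$
isomorphically onto $\widetilde{H}_{*}(Q)$.

After a homotopy we may take $\theta(b,\omega)=c_{b}\cdot s(\omega)$. The path $\theta(*,\omega)$
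now lies in $Y$, so sliding its initial point along it contracts it in $Q$. This extends $\theta$
to
\[\bar\theta\colon D=(\Sigma A\times L)\cup(*\times CL)\longrightarrow Q.\]
The inclusion of $\Sigma A\times L$ in $D$ also maps $\ker\mathrm{pr}_{*}$ isomorphically onto
$\widetilde{H}_{*}(D)$, so $\bar\theta$ is a homology isomorphism. Up to reparametrization, the
composite $D\to Q\to Y$ is $(f+\gamma)\circ\pi$, where $\pi\colon D\to\Sigma A\vee\Sigma L$ is
induced by the quotient $CL\to\Sigma L$.

Similarly, the quotient $CA\to\Sigma A$ induces a map from the join,
\[\kappa\colon A*L=(CA\times L)\cup(A\times CL)\longrightarrow D,\]
and $(f+\gamma)\circ\pi\circ\kappa$ is by definition the Whitehead product
$[f,\gamma]$; see~\cite{Ar}. Following $\kappa$ by $D\to D/(\Sigma A\vee CL)=\Sigma A\wedge L$
collapses the contractible subspace $(CA\times *)\cup(A\times CL)$, and so gives an equivalence.
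Hence $\kappa$ and the inclusion of $\Sigma A$ give a homology isomorphism
$(A*L)\vee\Sigma A\to D$. Its composite with $\bar\theta$ lifts $[f,\gamma]+f$ and is an
equivalence by Whitehead's theorem. Since $[f,\gamma]$ and $[\gamma,f]$ differ by an equivalence
of their domains, this gives the fibration. Finally, $s$ splits its exact sequence of homotopy
groups, so the loop product is an equivalence.
\end{proof}

The second result is a low-dimensional case of Barratt's exponent theorem~\cite{Bar}, proved by
the usual distributivity argument.

\begin{lemma}\label{exponent}
Let $K$ be a Moore space whose homology $G=H_{d}(K)$ is finite and is annihilated by an odd
integer $m$. Then $m\cdot\pi_{2d}(K)=0$.
\end{lemma}

\begin{proof}
Write $K=\Sigma B$ with $B$ a $(d-2)$-connected Moore space, and let $\underline{k}$ be $k$ times
the identity of $K$. The cells of $K$ have dimensions $d$ and $d+1$, and
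$\pi_{d+1}(K)\cong G/2G=0$. So a self-map of $K$ is determined by its effect on $\pi_{d}(K)=G$.
In particular, $\underline{m}\simeq *$ and $\underline{m+1}\simeq 1$.

Let $\alpha\in\pi_{2d}(K)$, and let $\nu_{k}$ be the pinch map from $K$ to a wedge of $k$ copies
of $K$, with inclusions $\iota_{i}$. The Hilton--Milnor theorem~\cite[Chapter XI]{Wh} expands
$\nu_{k}\circ\alpha$ uniquely in terms of basic Whitehead products of the $\iota_{i}$. Products
of length three or more are defined on $(3d-3)$-connected spaces, and $3d-3\geq 2d$, so
\[\nu_{k}\circ\alpha=\sum_{i}\iota_{i}\circ\alpha_{i}+\sum_{i<j}[\iota_{i},\iota_{j}]\circ\delta_{ij}.\]
Projecting onto one summand shows that $\alpha_{i}=\alpha$. Projecting onto two turns $\nu_{k}$
into $\nu_{2}$, so $\delta_{ij}=\delta$ is independent of $i$, $j$ and $k$. Folding the wedge gives
\[\underline{k}\circ\alpha=k\alpha+\tbinom{k}{2}w,\qquad w=[1,1]\circ\delta.\]
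Taking $k=m$ and $k=m+1$ gives $m\alpha+\binom{m}{2}w=0=m\alpha+\binom{m+1}{2}w$. Subtracting,
$mw=0$. As $m$ is odd it divides $\binom{m}{2}$, and so $m\alpha=0$.
\end{proof}

\section{The case when $H^{2n}(M;\Z)$ is cyclic}\label{sec:cyclic}

In this section $m$ is any positive integer, $P=S^{d}\cup_{\underline{m}}CS^{d}$, and
$V=P\cup e^{2d+1}$ is a Poincar\'e duality complex. Let $X$ be the space of paths in $V$ that
start in $S^{d}$. The initial point gives an equivalence $X\simeq S^{d}$, and the endpoint gives
a fibration
\[F\longrightarrow X\longrightarrow V.\]

\begin{lemma}\label{homology}
For $t\geq 0$, the group $H_{t}(F)$ is $\Z$ if $d$ divides $t$ and is zero otherwise.
\end{lemma}

\begin{proof}
Let $p$ be a prime and put $R=H^{*}(V;\Fp)$. As $V$ is simply-connected, there is an
Eilenberg--Moore spectral sequence~\cite[Chapter 7]{Mc}
\[\Tor_{R}(H^{*}(S^{d};\Fp),\Fp)\Longrightarrow H^{*}(F;\Fp).\]
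If a homogeneous element $u\in R$ has annihilator $(u)$, then
$\cdots\xrightarrow{u}R\xrightarrow{u}R$ is a minimal resolution of $R/(u)$. In that case
$\Tor_{R}(R/(u),\Fp)$ has one basis element in each total degree $i(|u|-1)$, $i\geq 0$.

If $p\mid m$, duality implies that $R$ has a basis $1,a,b,ab$ with $|a|=d$ and $|b|=d+1$.
Then $H^{*}(S^{d};\Fp)=R/(b)$, and we take $u=b$. If $p\nmid m$, then $R$ has a basis $1,z$ with
$|z|=2d+1$. Then $H^{*}(S^{d};\Fp)$ is the sum of two copies of $R/(z)$, in degrees $0$ and $d$,
and we take $u=z$.

In both cases the $E_{2}$-term has one basis element in each total degree $0,d,2d,\ldots$. No two
of these degrees are consecutive, so the spectral sequence collapses. The groups $H_{t}(F)$ are
finitely generated, and $p$-torsion would contribute to $H^{*}(F;\Fp)$ in two consecutive
degrees. They are therefore free, of the stated ranks.
\end{proof}

Now let $h\colon S^{2d+1}\to V$ be any map of degree $m$ on $H_{2d+1}$. For $x\in S^{d}$, the
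cone line $c_{x}$ in $P$ runs from $\underline{m}(x)$ to the basepoint. Define
\[\varphi\colon F'=S^{d}\times\Omega S^{2d+1}\longrightarrow F,
\qquad\varphi(x,\omega)=c_{x}\cdot(h\circ\omega).\]

\begin{proposition}\label{key}
The map $\varphi$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $X'$ be the product of $S^{d}$ with the space of paths in $S^{2d+1}$ that start at the
basepoint. The formula for $\varphi$ defines a map of fibrations
\[\begin{CD}
F' @>>> X' @>>> S^{2d+1}\\
@VV{\varphi}V @VVV @VV{h}V\\
F @>>> X @>>> V.
\end{CD}\]
Both total spaces are equivalent to $S^{d}$, and the middle map has degree $m$. Both fibres are
simply-connected, with homology $\Z$ in degrees $0,d,2d,\ldots$ and zero elsewhere. It suffices
to show that $\varphi_{*}$ is an isomorphism in these degrees. This is clear in degree $0$.

The Serre spectral sequence of the lower row has $E^{2}_{i,t}=H_{i}(V)\otimes H_{t}(F)$. This
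vanishes unless $d\mid t$ and $i=0$, $d$ or $2d+1$, in which cases it is $\Z$, $\Z/m$ or $\Z$
respectively. For degree reasons, every nonzero differential starts in column $2d+1$.
In total degree $d$ we obtain an exact sequence
\[0\longrightarrow H_{d}(F)\longrightarrow H_{d}(X)\longrightarrow\Z/m\longrightarrow 0.\]
Thus $H_{d}(F)=mH_{d}(X)$, which is the image of $H_{d}(F')=H_{d}(X')$. So $\varphi_{*}$ is an
isomorphism in degree $d$.

Suppose that $\varphi_{*}$ is an isomorphism in degree $t$, where $t\geq 0$ and $d\mid t$. Since
$X$ has no homology above degree $d$, the differential
\[\Z\cong E^{d+1}_{2d+1,t}\longrightarrow E^{d+1}_{d,t+d}\cong\Z/m\]
is onto, and the last differential $\partial$ maps its kernel isomorphically onto $H_{t+2d}(F)$.
The kernel of any surjection $\Z\to\Z/m$ is $m\Z$. Likewise, the only differential $\partial'$
for the upper row is an isomorphism. By naturality there is a commutative square
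\[\begin{CD}
H_{2d+1}(S^{2d+1})\otimes H_{t}(F') @>{\partial'}>{\cong}> H_{t+2d}(F')\\
@V{h_{*}\otimes\varphi_{*}}VV @VV{\varphi_{*}}V\\
m\bigl(H_{2d+1}(V)\otimes H_{t}(F)\bigr) @>{\partial}>{\cong}> H_{t+2d}(F).
\end{CD}\]
The left map is an isomorphism because $h$ has degree $m$. Hence so is the right map, which
completes the induction.
\end{proof}

Regard $S^{d}\{m\}$ as the space of pairs $(\sigma,x)$, where $\sigma$ is a path in $S^{d}$ from
the basepoint to $\underline{m}(x)$. There is a standard map, familiar from~\cite{CMN},
\[\eta\colon S^{d}\{m\}\longrightarrow\Omega P,\qquad\eta(\sigma,x)=\sigma\cdot c_{x}.\]

\begin{corollary}\label{loopV}
The map $e\colon S^{d}\{m\}\times\Omega S^{2d+1}\to\Omega V$ given by
$e(y,\omega)=\eta(y)\cdot(h\circ\omega)$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
Let $\rho\colon F\to S^{d}$ take a path to its initial point. Concatenation of paths identifies
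the homotopy fibre of $\rho$ with $\Omega V$. Since $\rho\varphi(x,\omega)=\underline{m}(x)$,
the homotopy fibre of $\rho\varphi$ is $S^{d}\{m\}\times\Omega S^{2d+1}$. The equivalence
$\varphi$ induces an equivalence between these fibres. It sends $(\sigma,x,\omega)$ to
$\sigma\cdot c_{x}\cdot(h\circ\omega)$, so it is $e$.
\end{proof}

\section{The general case}\label{sec:general}

Let $M=K\cup_{\alpha}e^{2d+1}$ be as in Theorem~\ref{main}, so the exponent $m$ of $G=H_{d}(M)$
is odd. We first choose $V$. The argument is the usual first step in diagonalizing a linking
form; compare~\cite[Section 6]{BW}.

\begin{lemma}\label{choice}
The splitting~{\rm(\ref{split})} can be chosen so that $V$ is a Poincar\'e duality complex.
\end{lemma}

\begin{proof}
The Bockstein $\beta\colon H^{d}(M;\Z/m)\to H^{d+1}(M)\to H^{d+1}(M;\Z/m)$ is a composite of
isomorphisms, since $H^{d}(M)$, $H^{d+2}(M)$ and $mH^{d+1}(M)$ vanish. On
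$H^{d}(M;\Z/m)=\Hom(G,\Z/m)$ define
\[\lambda(u,v)=\langle u\cup\beta v,[M]\rangle=u(\beta v\cap[M])\in\Z/m.\]
This form is symmetric, since $H^{2d}(M;\Z/m)=0$ and $d$ is odd, so that
$0=\beta(u\cup v)=v\cup\beta u-u\cup\beta v$. By duality, $\beta v\cap[M]$ runs over all of
$H_{d}(M;\Z/m)=G$. As $G$ has a summand $\Z/m$, there are $u,v$ with $\lambda(u,v)=1$. Then
\[\lambda(u+v,u+v)-\lambda(u,u)-\lambda(v,v)=2,\]
so for each prime $p\mid m$ one of the three terms on the left is nonzero mod $p$. By the Chinese
remainder theorem, there is a linear combination $a$ of $u$ and $v$ such that $\lambda(a,a)$ is a
unit.

In particular $a\colon G\to\Z/m$ is onto. It splits because $mG=0$, so
$G\cong\Z/m\oplus\ker a$. Choose~(\ref{split}) to realize this decomposition. Then $f^{*}a=0$,
so $a=\fh^{*}\bar a$ for some $\bar a$. Since $\fh$ has degree one, $\bar a\cup\beta\bar a$
generates $H^{2d+1}(V;\Z/m)$. Thus $V$ satisfies duality over $\Fp$ when $p\mid m$. For the other
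primes it has the mod-$p$ homology of $S^{2d+1}$. As $V$ is a finite complex, duality over every
$\Fp$ implies duality over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix any splitting $K=P\vee\Sigma A$ for which $V=M/\Sigma A$ is a Poincar\'e duality complex.
One exists by Lemma~\ref{choice}. In the exact sequence
\[\pi_{2d+1}(M)\longrightarrow\pi_{2d+1}(M,K)\longrightarrow\pi_{2d}(K)\]
the middle group is $H_{2d+1}(M)\cong\Z$, and a generator maps to $\alpha$. By
Lemma~\ref{exponent} we have $m\alpha=0$, so there is a map $H\colon S^{2d+1}\to M$ of degree
$m$. Using $P\subseteq M$, define
\[\tilde e\colon S^{d}\{m\}\times\Omega S^{2d+1}\longrightarrow\Omega M,
\qquad\tilde e(y,\omega)=\eta(y)\cdot(H\circ\omega).\]
The map $\fh$ has degree one and is the identity on $P$. So $\Omega\fh\circ\tilde e$ is the
equivalence $e$ of Corollary~\ref{loopV} for $h=\fh\circ H$. Therefore $s=\tilde e\circ e^{-1}$
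is a right homotopy inverse of $\Omega\fh$, and Proposition~\ref{fibre} gives (a) and (b).

For (c) it remains to recall why $S^{d}\{m\}\simeq\prod_{j}S^{d}\{q_{j}\}$. The homotopy groups
of $S^{d}\{k\}$ are finite and involve only primes dividing $k$, since $\underline{k}$ is an
equivalence after inverting $k$. Factoring $\underline{m}$ gives homotopy fibrations
$S^{d}\{m/q_{j}\}\to S^{d}\{m\}\to S^{d}\{q_{j}\}$. The second map is therefore an isomorphism on
the $p$-primary parts of homotopy groups for the prime $p\mid q_{j}$, and the product of these
maps is an equivalence.
\end{proof}

\begin{remark}\label{badchoice}
Not every splitting~(\ref{split}) will do, so~\cite[Lemma 4.1]{HT} should be read as referring to
suitably chosen generators. Let $P=P^{4}(3)$, and let $N\simeq P\cup_{\xi}e^{7}$ be an
$S^{3}$-bundle over $S^{4}$ with Euler number $3$. The top cell of $M=N\#(-N)$ is attached to
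$P\vee P$ by $\iota_{1}\xi-\iota_{2}\xi$. If $\Sigma A=P$ is included by $\iota_{1}-\iota_{2}$,
then collapsing it is the fold map, and $V\simeq P\vee S^{7}$. The mod-$3$ homology of $\Omega V$
then grows exponentially, so (c) fails.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{second}]
Keep $H$ and $s$ as above, and regard $I+H\colon Y=K\vee S^{2d+1}\to M$ as an inclusion. The only
homology of $(M,Y)$ is $\Z/m$ in degree $2d+1$, so $\pi_{2d+1}(M,Y)\cong\Z/m$ by the Hurewicz
theorem. A generator extends to a map of pairs $(CP^{2d+1}(m),P^{2d+1}(m))\to(M,Y)$, which is a
homology isomorphism. Its restriction $\mathfrak{G}\colon P^{2d+1}(m)\to Y$ therefore has
cofibre $M$.

By its formula, $\tilde e$ lifts through $\Omega(I+H)$, and hence so does $s$. Thus $\gamma$ and
$f$ lift through $I+H$, and so does $[\gamma,f]+f$. Since $\Omega(I+H)$ preserves loop products,
the equivalence in Theorem~\ref{main}(b) lifts through it. So $\Omega(I+H)$ has a right homotopy
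inverse, and Proposition~\ref{fibre} completes the proof.
\end{proof}

\section{An extension to even torsion}

Section~\ref{sec:cyclic} did not assume that $m$ is odd. It needed only a map of degree $m$,
which exists whenever $m$ annihilates the attaching map of the top cell. This gives the following.

\begin{proposition}\label{even}
Let $n\geq 2$ and $m\geq 1$. If $V=P^{2n}(m)\cup_{\alpha}e^{4n-1}$ is a Poincar\'e duality complex
and $m\alpha=0$, then $\Omega V\simeq S^{2n-1}\{m\}\times\Omega S^{4n-1}$.\qed
\end{proposition}

By calculations of Sasao quoted in~\cite[Section 6]{HT}, the condition $m\alpha=0$ holds for
$m=2^{r}$ when $n=2$ and $r\geq 3$, and when $n=4$ and $r\geq 4$. With that input,
Proposition~\ref{even} recovers~\cite[Proposition 6.1]{HT}, without the map $V\to S^{4}$ assumed
there for $n=2$.

\end{document}
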